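\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Tube}{\operatorname{Tube}}
\newcommand{\gen}[1]{\langle #1\rangle}
\def\G{\Gamma}
\def\T{\Theta}

\begin{document}

\title{Missing moves for ribbon surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A ribbon surface in $S^4$ is built from balls and 1-handles, and is
encoded by a labelled graph. The Reidemeister problem for ribbon
surfaces asks whether the standard moves connect any two graphs of
one surface, that is, whether the Tube map is injective on welded
graphs. We show that the answer is no. We find infinitely many new
moves which preserve the surface, none of which follows from the
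standard moves together with the others. For every $g\ge2$ we obtain
a connected ribbon surface of genus $g$ with two presentations which
are not stably equivalent, and for $g\ge5$ one with infinitely many.
This contradicts a published completeness theorem.
\end{abstract}

\keywords{Ribbon surfaces, welded graphs, Tube map, Nielsen equivalence}
\subjclass[2020]{57K45, 57K12}

\maketitle

\section{Introduction}\label{s:intro}

A {\em ribbon presentation} consists of finitely many disjoint
oriented 3-balls in $S^4$ and of disjoint 1-handles $B^2\times[0,1]$
attached to their boundaries, respecting orientations. A handle may
cross the interior of a ball transversally in disks
$B^2\times\{pt\}$. Surgery of the boundary spheres along the handles
gives a closed oriented surface, called a {\em ribbon surface}. We
work in the smooth category and consider surfaces up to isotopy.

A presentation is recorded by a {\em w-graph} $\G$, see \cite{AMY}.
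It has a vertex for each ball and an edge $(a,b,w)$ for each handle
running from $a$ to $b$. The label $w$ lies in the free group on the
vertices and lists, with signs, the balls crossed by the handle. The
graph determines the surface, which is denoted by $\Tube(\G)$; this
extends Satoh's Tube map \cite{Sa}. The fundamental group $G(\G)$ of
the complement is generated by the vertices, with a relation
$b=w^{-1}aw$ for each edge $(a,b,w)$.

The following {\em standard moves} and their inverses preserve
$\Tube(\G)$, see \cite[Proposition 1.12]{AMY}.
\begin{itemize}
\item[(C)] Contract an edge $(a,b,1)$ with $a\ne b$, identifying $a$
with $b$ in all labels.
\item[(OR)] Replace $(a,b,w)$ by $(b,a,w^{-1})$.
\item[(S)] Add a prefix $a$ to the labels of all edges at a vertex
$b\ne a$, provided that they point away from $b$ and that $b$ occurs
in no label.\footnote{The label of a loop at $b$ gets conjugated by
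$a$: subdivide the loop by the inverse of (C), apply the move at both
vertices, and contract again.}
\item[(R1)] Replace $(a,b,w)$ by $(a,b,aw)$.
\item[(R3)] Insert the relator of an edge into the label of another
edge.
\end{itemize}
Classes of w-graphs under these moves are called {\em welded graphs}.
We call a set of moves {\em generating} if it connects any two
w-graphs of the same surface. So the standard set is generating
exactly when $\Tube$ is injective on welded graphs.

The literature gives conflicting information on whether this is so.
For knotted spheres the question goes back to Nakanishi \cite{Na} and
Marumoto \cite{Ma}, who asked whether any two ribbon presentations
are {\em stably equivalent}, i.e., related by isotopies, slides and
passes of handles, and births and deaths of a ball together with a
handle. Kawauchi \cite{Ka1} considered the question in arbitrary
genus, using three moves on chord diagrams. All these moves are
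realized by {\em faithful} diffeomorphisms. By this we mean
diffeomorphisms of pairs $(S^4,F)\to(S^4,F')$ which preserve both
orientations and match the normal subgroups of the fundamental groups
of the surfaces generated by the belt circles of the handles. The
main theorem of \cite{Ka2} asserts that equivalent ribbon surfaces
are always faithfully equivalent, and that the three moves connect
any two of their presentations. On the other hand, in welded knot
theory the kernel of the Tube map is regarded as unknown
\cite{Au,AMY}. For welded links it contains the reversal move of
\cite{Wi,IK} and the $\Upsilon$ moves of \cite{AMY}. Both become
trivial on welded graphs, and Audoux, Meilhan and Yasuhara
\cite{AMY} point out that the standard moves account for all moves
known to preserve the surface.

We show that some moves are missing. Let $t,b,m$ be three distinct
vertices, put $x=bt^{-1}$, and let $n\ge2$. The move $\T_n$ changes
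one label in a group of three edges:
$$
\left\{\begin{array}{l}(t,b,x^n)\\ (m,m,t)\\ (m,m,x)\end{array}\right\}
\quad\stackrel{\T_n}{\longleftrightarrow}\quad
\left\{\begin{array}{l}(t,b,x^n)\\ (m,m,t)\\ (m,m,x^n)\end{array}\right\}.
$$
The rest of the graph is arbitrary and stays unchanged. Denote by
$\Delta_n$ and $\Delta_n'$ the two sides, viewed as graphs with three
vertices and three edges. Each describes the union of a sphere and a
surface of genus two.

\begin{thm}\label{thm:moves}
For every $n\ge2$ the move $\T_n$ preserves the isotopy class of
$\Tube(\G)$. The graphs $\Delta_n$ and $\Delta'_n$ are not connected
by standard moves and moves $\T_p$ with $p\ne n$. In particular, the
standard set is not generating, even after finitely many of the moves
$\T_n$ are added to it.
\end{thm}

The failure persists for connected surfaces, and a single surface may
carry infinitely many welded graphs:

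\begin{thm}\label{thm:knots}
For every $g\ge2$ there is a connected ribbon surface of genus $g$
with two ribbon presentations which are related neither by standard
moves nor by a faithful diffeomorphism. For every $g\ge5$ there is
one with infinitely many presentations, no two of which are so
related.
\end{thm}

Thus ribbon presentations of one surface need not be stably
equivalent, and the assertion of \cite{Ka2} fails in every genus
$g\ge2$.

The method resembles Polyak's treatment \cite{Po} of oriented
Reidemeister moves. He refutes a supposed generating set by walking
along the strands and accumulating a weight, which is controlled by
the given moves but not by all isotopies. We walk along the cycles of
a w-graph, accumulate rational weights, and take their determinant.
The use of such determinants to distinguish generating tuples of a
group is due to Lustig and Moriah \cite{LM}, and the generating pairs
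$(t,x^{2^k})$ of a Baumslag--Solitar group were studied by Brunner
\cite{Br}. Nielsen classes were applied to ribbon surfaces in
\cite{JMMZ}. There the tuple consists of the vertices, and it changes
under (C); ours consists of the cycles.

\begin{rem}
Our examples need a component of genus at least two. We do not decide
whether the standard moves suffice for spheres and tori, so the
original question of Nakanishi and Marumoto for 2-knots is not
answered here. Nor do we claim that adding all $\T_n$ gives a
generating set.
\end{rem}

In Section \ref{s:moves} we show that $\T_n$ preserves the surface
and use it to produce the examples. In Section \ref{s:weights} we
distinguish them, which completes the proofs of both theorems.

\section{A new family of moves}\label{s:moves}

We realize $\T_n$ in three short steps. The idea is that a Heegaard
surface of a 3-manifold in $S^4$ may be shrunk onto the spine of
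either of its two handlebodies. Put
$$BS_n=\gen{t,x\mid tx^nt^{-1}=x^{n+1}}.$$
We start with the 3-manifold:

\begin{lem}\label{lem:Q}
There is an orientable 4-manifold $Q$, made of a 0-handle, two
1-handles $t,x$, and a 2-handle attached along $tx^nt^{-1}x^{-n-1}$,
whose boundary has a genus two Heegaard splitting $H\cup_\Sigma H'$
with the following property. A basis of $\pi_1(H)$ maps to $(t,x)$,
and a basis of $\pi_1(H')$ maps to $(t,x^n)$, in $\pi_1(Q)=BS_n$.
\end{lem}

\begin{proof}
Glue a torus from a square with boundary word $tyt^{-1}y^{-1}$. Take
disjoint disks $D_1,D_2$ in the square, each meeting its boundary in
just one interior point of the last side. Let $\Phi$ be the torus
without the interiors of $D_1,D_2$. Let $x$ be the loop which follows
$y$ to $D_1$, goes around $D_1$, and returns. We direct it so that
$tyt^{-1}(xy)^{-1}$ is the boundary of the square with $D_1$ removed.
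Then $U=\Phi\times[0,1]$ is a handlebody, and $t,x,y$ is a basis of
$\pi_1(U)$.

We draw two simple closed curves on $\partial U$. The points of
contact with $D_1,D_2$ divide $y$ into two arcs. Place one of them in
$\Phi\times0$ and the other in $\Phi\times1$. Join them by a vertical
segment in $\partial D_2\times[0,1]$, and by an arc in
$\partial D_1\times[0,1]$ which winds $n$ times in the direction of
$x^{-1}$. This is $c_1$. Let $c_2=\partial D_2\times\frac12$. The two
curves cross exactly once, and up to conjugation
$$c_1=x^{-n}y,\qquad c_2=tyt^{-1}y^{-1}x^{-1}.$$

Let $H_i$ be $U$ with a 2-handle attached along $c_i$. Each $c_i$
meets some disk $\delta\times[0,1]$ exactly once. For $c_1$, take an
arc $\delta$ from $\partial D_2$ to itself which crosses $y$ once;
for $c_2$, take an arc from $\partial D_1$ to $\partial D_2$. Hence
$H_1$ and $H_2$ are handlebodies of genus two. By the formulas above,
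$(t,x)$ is a basis of $\pi_1(H_1)$, where $y=x^n$, and $(t,y)$ is a
basis of $\pi_1(H_2)$.

A regular neighborhood of $c_1\cup c_2$ in $\partial U$ is a
punctured torus. We may view $H_i$ as the result of gluing to $U$,
along this punctured torus, a solid torus $V_i$ with meridian $c_i$.
Since $c_1$ and $c_2$ cross once, the core $\kappa$ of $V_1$ is
homotopic to $c_2$, and an integral surgery on $\kappa$ turns $V_1$
into $V_2$. Attach the corresponding 4-dimensional 2-handle to
$H_1\times[0,1]$ along $\kappa\times1$, and call the result $Q$. The
attaching circle represents $tx^nt^{-1}x^{-n-1}$. The boundary of $Q$
consists of $H=H_1\times0$ and of a copy $H'$ of $H_2$, enlarged by
the collar $\partial H_1\times[0,1]$. The product
$U\times[0,1]\subset Q$ identifies the loops $t,y$ of $H'$ with the
loops $t,y=x^n$ of $H$.
\end{proof}

Let $S$ be the ribbon sphere given by the single edge $(t,b,x^n)$,
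where $x=bt^{-1}$. Its relation $xt=x^{-n}tx^n$ is equivalent to
$tx^nt^{-1}=x^{n+1}$, so the group of $S$ is $BS_n$. Next we place
$Q$ in the complement of $S$:

\begin{lem}\label{lem:embed}
There is an embedding $Q\subset S^4\setminus S$ which induces the
identity of $BS_n$.
\end{lem}

\begin{proof}
Push the ribbon 3-ball bounded by $S$ into $B^5$, and let $N$ be its
exterior. By the usual handle decomposition of a ribbon disk exterior
\cite{AsMY}, \cite[Section 6.2]{GS}, $N$ consists of a 0-handle, a
1-handle for each of the vertices $t,b$, and a 2-handle attached
along the relator of the edge. After a slide we may take $t,x$ as the
1-handles.

The manifold $Q\times[0,1]$ has the same description. The two
attaching circles are homotopic in a 4-manifold, hence isotopic. Such
a circle has two framings. They are interchanged by twisting the
1-handle $x$ by the generator of $\pi_1(SO(4))$, since the circle
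runs over this handle an odd number of times. The twist acts
trivially on the fundamental group. So there is a diffeomorphism
$Q\times[0,1]\cong N$ which respects $t$ and $x$.

This places $Q=Q\times0$ in $\partial N$, which is the union of the
exterior of $S$ and of $B^3\times S^1$. Since $Q$ is a regular
neighborhood of a 2-complex, we may move it off the circle
$0\times S^1$, and then into the exterior of $S$. The inclusion of
this exterior in $N$ induces the identity of $BS_n$, and the lemma
follows.
\end{proof}

We will use the following fact \cite{HK,Bo}: the result of attaching
1-handles to an oriented surface in $S^4$, respecting orientations,
depends up to isotopy only on the homotopy classes of their cores.
The homotopies take place in the complement of the surface, with the
ends free to slide along it.

\begin{lem}\label{lem:theta}
If $\G$ and $\G'$ differ by $\T_n$, then $\Tube(\G)$ and $\Tube(\G')$
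are isotopic.
\end{lem}

\begin{proof}
Consider first $\Delta_n$ and $\Delta'_n$. Orient the surface
$\Sigma\subset\partial Q\subset S^4\setminus S$. Shrinking $H$ to a
small ball with two thin handles along $t$ and $x$, we get an isotopy
from $S\cup\Sigma$ to $\Tube(\Delta_n)$. Shrinking $H'$ instead, we
get an isotopy to $\Tube(\Delta'_n)$. Both are fixed near $S$. Let
$\phi$ be the resulting diffeomorphism of $S^4$, which takes
$\Tube(\Delta_n)$ to $\Tube(\Delta_n')$.

Choose the base point close to the sphere $t$, in the region fixed by
the isotopies. Since $x=tx^nt^{-1}x^{-n}$, both $G(\Delta_n)$ and
$G(\Delta'_n)$ equal $BS_n\times\gen m$. The projection to the first
factor forgets the genus two component, and the projection to the
second is the linking number with that component. Both projections
are preserved by $\phi$, so $\phi_*$ is the identity. The short path
from the base point to $S$ is fixed by $\phi$. All paths from the
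base point to the genus two component are homotopic, with the end
sliding, because the peripheral subgroup of this component is the
whole group.

In general, $\Tube(\G)$ is obtained from $\Tube(\Delta_n)$ by adding
small split spheres, which we put in the fixed region next to the
base point, and then attaching 1-handles. Once a path from the base
point to each component is chosen, the homotopy class of each core is
given by a word in the vertices. The same words describe $\Tube(\G')$
in terms of $\Tube(\Delta'_n)$. By the previous paragraph $\phi$
takes the first system of cores to one homotopic to the second.
\end{proof}

We now fix $n=2$ and a genus $g$, and define the graphs for Theorem
\ref{thm:knots}. We begin with disconnected graphs $\Lambda_k$ of two
types.

\smallskip\noindent
{\bf Type I} ($g\ge2$ and $k=0,1$). The vertices are $t,b,m$ and
$u_1,\dots,u_{g-2}$. The edges are
$$(t,b,x^2),\qquad (m,m,t),\qquad (m,m,x^{2^k}),\qquad (u_j,u_j,mx).$$

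\noindent
{\bf Type II} ($g\ge5$ and any $k\ge0$). The vertices are $t,b,m,s$
and $u_1,\dots,u_{g-4}$. The edges are as above, together with
$$(s,s,t),\qquad (t,b,x^4s).$$
In $BS_2$ we have $x^{-4}tx^4=x^2t$. So the last two edges add the
relations $st=ts$ and $sxs^{-1}=x^2$.

\smallskip
In both cases $\Lambda_k$ has first Betti number $g$. Choose vertices
$a_1=m,a_2,\dots,a_c$, one in each component, independently of $k$.
Add new vertices $z_1,\dots,z_c,o$ and edges
$$(a_i,z_i,z_ia_i),\qquad (o,z_i,z_io),\qquad i=1,\dots,c.$$
Their relations are $a_iz_ia_i=z_ia_iz_i$ and $oz_io=z_ioz_i$. The
result is a connected graph $\G_k$, and $\Tube(\G_k)$ has genus $g$.

In \cite{Po} one version of the third Reidemeister move yields the
others after conjugation by simpler moves. In the same way one move
$\T_2$ connects all the graphs $\G_k$:

\begin{lem}\label{lem:same}
For a fixed type and genus, all surfaces $\Tube(\G_k)$ are isotopic.
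\end{lem}

\begin{proof}
The graphs $\G_0$ and $\G_1$ differ by $\T_2$. For type II we pass
from $\G_k$ to $\G_{k+1}$ as follows. By the inverse of (C), move the
two loops at $m$ to a new vertex $m'$ which occurs in no label. By
(R3), change their labels to $s^kts^{-k}$ and $s^kxs^{-k}$. By (S) at
$m'$, change them to $t$ and $x$. Apply $\T_2$ and undo the moves
(S). The labels become $s^kts^{-k}$ and $s^kx^2s^{-k}$, which (R3)
turns into $t$ and $x^{2^{k+1}}$. Finally, contract the new edge.
\end{proof}

\section{Sets of moves which do not generate}\label{s:weights}

Since our graphs describe the same surfaces, no invariant of surfaces
can tell them apart. We need a quantity which remembers which curves
on the surface bound disks in the handles. The argument has three
steps:

\begin{list}{}{\leftmargin=2.0cm\labelsep=0.5cm\labelwidth=1.6cm}
\item[\bf Step 1.] Assign to a graph a tuple of group elements, which
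the standard moves change only by Nielsen transformations and
isomorphisms.
\item[\bf Step 2.] Define a weight of tuples, and use it to separate
$\Delta_n$ from $\Delta'_n$.
\item[\bf Step 3.] Compute the tuples of the graphs $\G_k$, and check
that isomorphisms do not change their weights.
\end{list}

Step 1 is Lemma \ref{lem:tuple}. Step 2 ends with Corollary
\ref{cor:indep}, and Step 3 consists of Lemmas \ref{lem:free} and
\ref{lem:rigid}. For groups acting on trees we refer to \cite{Se}.

Let $m$ be a vertex of $\G$. Multiplying the labels along closed
paths gives a homomorphism $\pi_1(\G,m)\to G(\G)$, whose image
commutes with $m$. Let $P$ be the subgroup generated by this image
and $m$, and put $A=P/\gen m$. A basis of the free group
$\pi_1(\G,m)$ maps to a generating tuple of $A$, which we call the
{\em cycle tuple}. It is defined up to {\em Nielsen equivalence},
that is, up to permuting the entries, inverting an entry, and
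multiplying an entry by another one.

\begin{lem}\label{lem:tuple}
Suppose that $\G$ and $\G'$ are related by standard moves, or that
their presentations are related by a faithful diffeomorphism. Let
$m,m'$ be vertices of corresponding components. Then there is an
isomorphism $\alpha:G(\G)\to G(\G')$ with $\alpha(m)=m'$ and
$\alpha(P)=P'$, which takes the Nielsen class of the cycle tuple of
$\G$ to that of $\G'$.
\end{lem}

\begin{proof}
Moving the base vertex along a path conjugates all the data by the
label of the path. So we may choose the base vertex as we like. The
moves (C), (OR) and (R3) change neither the group nor the labels of
closed paths, regarded as elements of the group. For (S), take the
base vertex different from $b$. The new generator $b$ corresponds to
$aba^{-1}$, and the prefixes cancel along every closed path. The move
(R1) inserts $a^{\pm1}$ into the label of a closed path after an
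initial segment $v$ with $va=mv$. Hence it multiplies this label by a
power of $m$.

Now let $F$ be the component of the surface which corresponds to $m$.
It collapses onto a component of $\G$, and the kernel of
$\pi_1(F)\to\pi_1(\G,m)$ is normally generated by the belt circles.
A belt circle, pushed into its handle, bounds a disk in the
complement of the surface. A curve running along a closed path of
$\G$ pushes off to the label of this path, up to a power of the
meridian $m$. Thus $P$ is the peripheral subgroup of $F$, and the
natural map $\pi_1(F)\to P/\gen m$ is the composition
$\pi_1(F)\to\pi_1(\G,m)\to A$. A faithful diffeomorphism induces
compatible isomorphisms of these three groups and of $G(\G)$.
\end{proof}

We may always compose $\alpha$ with a conjugation by an element of
$P'$. Indeed, the induced inner automorphism of $A'$ lifts to
$\pi_1(\G',m')$, so it preserves the Nielsen class. This finishes
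Step 1.

For Step 2, put $\lambda=(n+1)/n$. Let $BS_n$ act on $\Q$ by
$t(\xi)=\lambda\xi$ and $x(\xi)=\xi+1$, and denote by $\bar B_n$ the
resulting group of affine maps. Consider a free product
$$A=A_0*\gen{f_1}*\dots*\gen{f_r},\qquad r\ge0,$$
where $A_0$ is $BS_n$ or $\bar B_n$, and the other factors are
infinite cyclic. Let the $f_j$ act on $\Q$ trivially, and let
$\chi(h)\in\gen\lambda$ be the slope of $h\in A$.

A {\em weight function} is a map $d:A\to\Q$ such that
$$d(hh')=d(h)+\chi(h)\,d(h').$$
To compute it, start from zero and read a word from left to right,
adding the weight of each letter multiplied by the current slope.
Note that
\begin{equation}\label{eq:conj}
d(vhv^{-1})=\chi(v)\,d(h)\qquad\text{if }\chi(h)=1.
\end{equation}
We use $r+2$ weight functions. The first two are
$d_t(h)=(\chi(h)-1)/(\lambda-1)$ and $d_x(h)=h(0)$. The others,
$d_1,\dots,d_r$, vanish on $A_0$ and satisfy $d_i(f_j)=\delta_{ij}$.

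Given a tuple of $r+2$ elements of $A$, form the square matrix whose
rows are the values of $d_t,d_x,d_1,\dots,d_r$ on the entries. The
{\em weight} of the tuple is the determinant of this matrix, taken up
to sign and powers of $\lambda$. It depends only on the Nielsen
class: replacing an entry $h$ by $hh'$ adds a multiple of one row to
another, and inverting $h$ multiplies a row by $-\chi(h)^{-1}$. The
tuple
$$\mathbf h_k=(t,\,x^{n^k},\,f_1,\dots,f_r)$$
has weight $n^k$. These weights are distinct for distinct $k\ge0$,
since the only integer which is a power of $\lambda$ is $1$.

\begin{lem}\label{lem:weight}
Let $\alpha$ be an automorphism of $A$ with $\alpha(A_0)=A_0$ and
$\alpha(x)=x^{\pm1}$. Then $\alpha(\mathbf h_k)$ has weight $n^k$.
\end{lem}

\begin{proof}
The element $\alpha(t)$ conjugates $x^n$ to $x^{n+1}$, so
$\chi(\alpha(t))=\lambda$ by \eqref{eq:conj}. Hence the first two
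rows of the matrix are $(1,*,0,\dots,0)$ and $(0,\pm n^k,0,\dots,0)$.
It remains to see that $\det\bigl(d_i(\alpha(f_j))\bigr)$ is, up to
sign, a power of $\lambda$.

The abelianization of $A$ is $\Z^{r+1}$. Let $R$ be its integral
group ring. Define the Fox derivatives $D_i:A\to R$ by
$D_i(hh')=D_i(h)+hD_i(h')$, $D_i|_{A_0}=0$ and
$D_i(f_j)=\delta_{ij}$. For all $h\in A$ we have
$$D_i(\alpha(h))=\sum_j\alpha(D_j(h))\,D_i(\alpha(f_j)),$$
since both sides obey the same product rule and agree on $A_0$ and on
the $f_j$. Taking $h=\alpha^{-1}(f_l)$ for $l=1,\dots,r$ shows that
the matrix $\bigl(D_i(\alpha(f_j))\bigr)$ is invertible over $R$. Its
determinant is a unit in a ring of Laurent polynomials, so it is a
monomial up to sign. The ring homomorphism $R\to\Q$ induced by $\chi$
takes $D_i$ to $d_i$, and monomials to powers of $\lambda$.
\end{proof}

For $BS_n$ the condition on $\alpha(x)$ can always be arranged:

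\begin{lem}\label{lem:BS}
Let $h\ne1$ be an element of $BS_n$ such that $h^p$ is conjugate to
$h^{p+1}$ for some $p\ge1$. Then $h$ is conjugate to a power of $x$,
and $p=n$. Every automorphism of $BS_n$ takes $x$ to a conjugate of
$x^{\pm1}$.
\end{lem}

\begin{proof}
As an HNN extension, $BS_n$ acts on a tree, and the vertex
stabilizers are the conjugates of $\gen x$. The translation length
$l$ of $h$ satisfies $pl=(p+1)l$. So $l=0$, and $h$ is conjugate to
$x^j$ for some $j\ne0$. Applying \eqref{eq:conj} to $d_x$, we get
$(p+1)/p=\lambda^i$ for some $i\ge1$. Comparing reduced fractions
gives $(n+1)^i-n^i=1$, so $i=1$ and $p=n$.

It follows that an automorphism and its inverse take $x$ to
conjugates of some powers $x^j$ and $x^{j'}$. Then $x$ is conjugate
to $x^{jj'}$. By \eqref{eq:conj} the integer $jj'$ is a power of
$\lambda$, so $j=\pm1$.
\end{proof}

\begin{cor}\label{cor:indep}
The graphs $\Delta_n$ and $\Delta'_n$ are not connected by standard
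moves and moves $\T_p$ with $p\ne n$.
\end{cor}

\begin{proof}
Suppose they are. A move $\T_p$ replaces the relations of a graph by
equivalent ones. So every graph in the sequence has the group
$BS_n\times\Z$. Each move $\T_p$ exchanges labels $h$ and $h^p$,
where $h^p$ is conjugate to $h^{p+1}$ in this group. Such an $h$
projects trivially to $\Z$, and then $h=1$ by Lemma \ref{lem:BS}.
Thus the move does not change any label as an element of the group,
and the conclusion of Lemma \ref{lem:tuple} holds for the whole
sequence.

Apply it to the components of genus two. For both graphs $A=BS_n$,
and the cycle tuples are $\mathbf h_0=(t,x)$ and
$\mathbf h_1=(t,x^n)$. We get an automorphism $\alpha$ of $BS_n$ such
that $\alpha(\mathbf h_0)$ is Nielsen equivalent to $\mathbf h_1$. By
Lemma \ref{lem:BS} we may assume that $\alpha(x)=x^{\pm1}$. By Lemma
\ref{lem:weight} the two tuples have different weights, $1$ and $n$,
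a contradiction.
\end{proof}

Together with Lemma \ref{lem:theta}, this proves Theorem
\ref{thm:moves}.

\begin{rem}
Like the positivity in \cite{Po}, our obstruction may disappear when
the graph is enlarged. Add a third loop at $m$, with the label $1$.
The tuples $(t,x,1)$ and $(t,x^n,1)$ are both Nielsen equivalent to
$(t,x,x^n)$. So the way in which the components of $\Lambda_k$ were
joined, and the genus raised, has to be checked.
\end{rem}

We turn to Step 3, with $n=2$. The group $G=G(\G_k)$ is built in
stages,
$$G_1\subset G_2\subset G_3\subset G_4\subset G,$$
none of which depends on $k$.

For type I let $G_1=A_0=BS_2$. For type II let
$$G_1=\gen{t,x,s\mid tx^2t^{-1}=x^3,\ st=ts,\ sxs^{-1}=x^2}.$$
This group acts faithfully on $\Q$, with $s(\xi)=2\xi$. Indeed, $s$
and $st$ conjugate $x$ to $x^2$ and $x^3$. So the normal closure of
$x$ is the increasing union of the cyclic groups $\gen{q^{-i}xq^i}$,
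where $q=s^2t$, and it maps injectively to the translations. The
quotient is abelian, generated by $s$ and $t$, and it maps
injectively to the slopes. We put $A_0=\gen{t,x}=\bar B_2$. This
subgroup contains all translations of $G_1$, namely those by
$\Z[\frac16]$, and $G_1=A_0\rtimes\gen s$.

In both types, $t$ and $x^{2^k}$ generate $A_0$. This follows from
$x=tx^2t^{-1}x^{-2}$ and, for type II, from its conjugates by powers
of $s$. Hence adding first $m$ and then the $u_j$ gives
$$G_2=G_1*_{A_0}(A_0\times\gen m),\qquad
G_3=G_2*_{\gen{mx}}\bigl(\gen{mx}\times\gen{u_1,u_2,\dots}\bigr),$$
where the $u_j$ generate a free group. Here $G_3=G(\Lambda_k)$.

Adding the $z_i$ and the edges $(a_i,z_i,z_ia_i)$ gives $G_4$. It is
the fundamental group of a star of groups: the center is $G_3$, the
leaves $\gen{a_i,z_i}$ are 3-strand braid groups, and the edge groups
are $\gen{a_i}$. In the braid group no nontrivial power of $z_i$ lies
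in $\gen{a_i}$. So a reduced word in $z_1,\dots,z_c$ is reduced for
this star of groups, and likewise for cyclically reduced words
involving at least two of the $z_i$. Therefore
$E=\gen{z_1,\dots,z_c}$ is free of rank $c$. Moreover, an element of
$E$ is either conjugate to a power of some $z_i$, or fixes no vertex
of the associated tree.

In the same way the $z_i$ are free generators of a subgroup of
$$K=\gen{o,z_1,\dots,z_c\mid oz_io=z_ioz_i}.$$
Thus $G=G_4*_EK$. We can now find the cycle tuples at the vertex $m$:

\begin{lem}\label{lem:free}
For $\G_k$ we have $A=A_0*\gen{f_1}*\dots*\gen{f_{g-2}}$, where the
$f_j$ have infinite order and do not depend on $k$. The cycle tuple
is $\mathbf h_k$.
\end{lem}

\begin{proof}
Consider first the components of $\Lambda_k$. For the component of
$m$ we have $P=A_0\times\gen m$, and the cycle tuple is
$(t,x^{2^k})$. There are $g-2$ components with one cycle. Their
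labels are $mx$ at each $u_j$ and, for type II, also $t$ at $s$ and
$x^4sx^{-2}=s$ at $t$. In each case the label and the vertex are
independent in the abelianization of $G_3$, so the group $A$ of the
component is infinite cyclic. For type I the component of $t$ is a
tree and contributes nothing. It suffices to show that the group $A$
of $\G_k$ is the free product of the groups $A$ of these components.

Let $P_i\subset G_4$ be the group $P$ of the $i$-th component,
transported along the new edge to the base vertex $z_i$. Put
$e_i=z_io\in K$, so that $e_iz_ie_i^{-1}=o$. At the base vertex $o$,
the group $P$ of $\G_k$ is generated by the subgroups
$e_iP_ie_i^{-1}$. We have to check that a product
$$e_{i_1}\,p_1\,(e_{i_1}^{-1}e_{i_2})\,p_2\cdots
(e_{i_{l-1}}^{-1}e_{i_l})\,p_l\,e_{i_l}^{-1},$$
with $l\ge1$, $p_j\in P_{i_j}\setminus\gen{z_{i_j}}$ and
$i_j\ne i_{j+1}$, is not a power of $o$. Now $p_j\notin E$, since
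$p_j$ commutes with $z_{i_j}$, whose centralizer in $E$ is
$\gen{z_{i_j}}$. Also $e_i^{-1}e_{i'}\notin E$ for $i\ne i'$, since
it conjugates $z_{i'}$ to $z_i$. By the normal form theorem for
$G_4*_EK$, the product does not lie in $K$.
\end{proof}

It remains to control the automorphisms. For type II the group $A_0$
does have an automorphism with $x\mapsto x^2$. The loop at $u_1$ is
there to rule it out:

\begin{lem}\label{lem:rigid}
Let $\alpha$ be an automorphism of $G$ with $\alpha(m)=m$ and
$\alpha(P)=P$. After a conjugation by an element of $P$, the induced
automorphism of $A$ preserves $A_0$ and takes $x$ to $x^{\pm1}$.
\end{lem}

\begin{proof}
The group $A_0$ is not cyclic, has two generators, and has
abelianization $\Z$. By Grushko's theorem it is not a nontrivial free
product. By Kurosh's theorem both $\alpha$ and $\alpha^{-1}$ take it
into conjugates of $A_0$ in $A$. Distinct conjugates of a free factor
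intersect trivially, so after a conjugation $\alpha(A_0)=A_0$. For
type I, Lemma \ref{lem:BS} finishes the proof.

For type II, $\alpha$ preserves the preimage $C=A_0\times\gen m$ of
$A_0$ in $P$. So it preserves the commutator subgroup of $C$, which
is the group of translations. Thus $\alpha(x)=\tau$ is a nontrivial
translation. The element $u_1\notin C$ commutes with $mx$. Hence the
centralizer of $m\tau=\alpha(mx)$ in $G$ is not contained in $C$.
Assuming that $\tau$ is not conjugate to $x$ in $A_0$, we will show
that it is contained in $C$ after all.

We use the following fact three times. If an element of a vertex
group in a tree of groups is not conjugate, within that group, into
an adjacent edge group, then it fixes only one vertex of the
associated tree. Its centralizer then lies in the vertex group.

We have $G_2=A_0\rtimes\gen{s,m}$, with $\gen{s,m}$ free. Projecting
to this free group, we see that any element of $G_2$ which conjugates
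$m\tau$ into $mA_0$ lies in $C$. In particular, the centralizer of
$m\tau$ in $G_2$ lies in $C$, and $m\tau$ is conjugate in $G_2$
neither to $mx$ nor to $m$. Counting the exponent of $m$, we see that
it is not conjugate into $\gen{mx}$. So its centralizer does not grow
in $G_3$.

If $m\tau$ were conjugate in $G_3$ into some $\gen{a_i}$, then by
abelianizing we would find that it is conjugate to $m$. Killing the
$u_j$ would give such a conjugacy in $G_2$, which we have excluded.
So $m\tau$ fixes exactly one vertex of the tree of $G_4$, and its
centralizer does not grow in $G_4$.

Finally, $z_i$ is conjugate to $a_i$, so its powers fix an edge of
this tree. Thus every element of $E$ fixes either an edge or no
vertex at all. Hence $m\tau$ is not conjugate into $E$ in $G_4$, and
its centralizer does not grow in $G$. This contradiction shows that
$\tau$ is conjugate to $x$ in $A_0$.
\end{proof}

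Suppose now that $\G_k$ and $\G_l$, of the same type and genus, are
related by standard moves or by a faithful diffeomorphism. By Lemmas
\ref{lem:tuple} and \ref{lem:free}, there is an automorphism $\alpha$
of $G$ which preserves $m$ and $P$, such that $\alpha(\mathbf h_k)$
is Nielsen equivalent to $\mathbf h_l$. By Lemmas \ref{lem:rigid} and
\ref{lem:weight}, these tuples have weights $2^k$ and $2^l$. Hence
$k=l$. Since all $\G_k$ of one type and genus describe the same
surface by Lemma \ref{lem:same}, Theorem \ref{thm:knots} is proved.

\end{document}
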